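\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{longtable}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\newcommand{\Db}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
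\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Resolutions of Intermediate Growth]{Projective Resolutions of Intermediate Growth over Symmetric Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of a module record the sizes of the terms in its minimal projective resolution. In this paper, we show that the Betti numbers of a module over a finite-dimensional algebra can grow faster than every polynomial and slower than every exponential function. This settles the analogue for finite-dimensional algebras of a problem of Avramov. In particular, we construct symmetric algebras in characteristic zero whose Ext-algebras have growth $\exp(n^{1/(d+1)+o(1)})$, for each $d \geq 1$. Firstly, we define a branching walk on a Hirzebruch surface, reminiscent of Green hyperwalks. These walks are then shown to describe the powers of the derived Nakayama functor of an algebra of finite global dimension, and hence the projective resolutions over its trivial extension. Finally, we give non-symmetric examples in every characteristic, including modules whose Betti numbers grow like a non-integral power of $n$.
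\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The growth of minimal projective resolutions has been a basic invariant in representation theory since the work of Alperin and Evens on complexity (\cite{AE}). Over a group algebra, the Betti numbers of every module are bounded by a polynomial. Over an arbitrary finite-dimensional algebra they are bounded by an exponential function, and exponential growth is common.

In the classes of algebras for which growth is understood, nothing occurs between these two behaviours. This is the case for modules over monomial algebras (\cite{Howard}), for simple modules over symmetric algebras with radical cube zero (\cite{Benson}), for modules over commutative local rings with radical cube zero (\cite{Lescot}), and for the residue field of a commutative noetherian local ring (\cite[Section 8]{Avramov}). The last class includes Anick's examples with irrational Poincar\'e series (\cite{AnickSerre}). Avramov asked whether a module over a commutative local ring can have Betti numbers of \emph{intermediate growth}, that is, of superpolynomial and subexponential growth (\cite[4.3.7]{Avramov}). We refer to \cite{Beck,Kimura} for later work on the growth problems of \cite{Avramov}.

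This paper is concerned with the same question for finite-dimensional algebras, where we know of no earlier example. We answer it in a strong form. Our algebras are symmetric, and the growth in question is that of the whole Ext-algebra of the simple modules, so that no module has exponential growth.

Our method has a parallel in the theory of Green walks (\cite{Green,Roggenkamp}), and more specifically in Duffield's Green hyperwalks (\cite{Duffield}). There, a set of modules over a symmetric special multiserial algebra is indexed by the steps of a walk on a Brauer configuration, and a local rule for the next step computes the next syzygy. A hyperwalk is allowed to fork. It is terminated when it leaves the permitted set of steps, and Duffield observes that the resolution often grows from that point onwards. We use no theorem of \cite{Duffield}, and our walk is never terminated. The aim is to make the forks occur infinitely often, but ever more rarely. This cannot be done with a finite configuration, so our walks take place on an algebraic surface.

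Several ideas are borrowed. Syzygies that move along an infinite orbit in a family of modules go back to Schulz (\cite{Schulz}) and to Gasharov and Peeva (\cite{GP}). Making something happen at one prescribed point of such an orbit is a device of Ringel (\cite{Ringel}) and of Jorgensen and \c{S}ega (\cite{JS}). Anick encoded the integral points of a variety in a Hilbert series (\cite{AnickDioph}). Lastly, our algebra imitates Van den Bergh's non-commutative $\mathbb{P}^1$-bundles and blow-ups (\cite{VdBBlow,VdBBundle}), together with Orlov's description of the derived category of a blow-up (\cite{Orlov}).

After some preparation in Section~\ref{sec:Prelim}, we define branching walks and count them in Section~\ref{sec:Walks}. In Section~\ref{sec:Orbits}, we construct an algebra $\Lambda$ and attach a complex of $\Lambda$-modules to each step, in such a way that the moves of the walk compute the derived Nakayama functor $\nu$. In Section~\ref{sec:Growth}, we deduce the following.

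\begin{thm*}
Let $K$ have characteristic zero, let $d \geq 1$ be an integer and put $\theta=1/(d+1)$. Then there exists a finite-dimensional $K$-algebra $\Lambda$ of finite global dimension such that the total dimension of the cohomology of $\nu^n\Lambda$ is $\exp(n^{\theta+o(1)})$.
\end{thm*}

Passing to trivial extensions then gives our main result.

\begin{thm*}
Let $K$ have characteristic zero, let $d \geq 1$ be an integer and put $\theta=1/(d+1)$. Then there exist a finite-dimensional symmetric $K$-algebra $A$ and constants $c,C>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every $A$-module $N$ satisfies $\beta_n(N) \leq \dim N \cdot \exp(Cn^\theta\log n)$ for all $n \geq 2$.
\item There is a two-dimensional $A$-module $M$ such that $\beta_n(M) \geq \exp(cn^\theta)$ for all large $n$.
\item Both $\dim\Ext^n_A(A/\rad A,A/\rad A)$ and $\dim\tau^nM$ are equal to $\exp(n^{\theta+o(1)})$.
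\end{enumerate}
\end{thm*}

Over a symmetric algebra, the syzygies of an indecomposable non-projective module are indecomposable. The branches of a walk must therefore remain attached to one another, and this is the main difficulty in the construction. Without symmetry, the branches may be split off as direct summands and the Poincar\'e series can be computed exactly. We do this in Section~\ref{sec:Additional}.

\begin{thm*}
Suppose that $K$ is not algebraic over a finite field, and let $m,r \geq 1$ be integers. Then there exists a module over a finite-dimensional $K$-algebra whose Betti numbers are, up to bounded factors,
\begin{enumerate}[label=(\alph*)]
\item $(2m)^{\sqrt{2n}}$ if $r=1$;
\item $n^{\log (2m)/\log r}$ if $r \geq 2$.
\end{enumerate}
\end{thm*}

None of our algebras is local or commutative, and we make no claim about Avramov's problem in its original setting.

\subsection{Notation}
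The field $K$ is algebraically closed. It has characteristic zero in Sections~\ref{sec:Walks} to~\ref{sec:Growth}. Algebras are basic and finite-dimensional over $K$, and modules are finite-dimensional right modules. We write $D=\Hom_K(-,K)$, and $\tau$ is the Auslander-Reiten translate. For an algebra $\Gamma$, we put $\overline{\Gamma}=\Gamma/\rad\Gamma$. The Betti numbers and the Poincar\'e series of a module or complex $N$ are
\begin{equation*}
\beta_n(N)=\dim\Tor_n^\Gamma(N,\overline{\Gamma}) \qquad\text{and}\qquad P_N^\Gamma(t)=\sum_n\beta_n(N)t^n.
\end{equation*}
We write $\Db(\Gamma)$ for the bounded derived category of $\Gamma$-modules, and $\Db(X)$ for that of coherent sheaves on a smooth projective variety $X$. Both are Krull-Schmidt categories, and all functors between them are derived. If $\Gamma$ has finite global dimension, then $\nu=-\Lt_\Gamma D\Gamma$ is the Serre functor of $\Db(\Gamma)$, meaning that $\Hom(U,\nu V)\cong D\Hom(V,U)$ naturally (\cite{Happel}). It commutes with autoequivalences. The left and right adjoints of a functor $G$ are written $G^\lambda$ and $G^\rho$. The letters $c$ and $C$ stand for positive constants that depend only on the algebras involved and may change from line to line. The remaining notation is collected in Appendix~\ref{ap:Glossary}.

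\section{Trivial Extensions and Triangular Matrix Algebras} \label{sec:Prelim}

We begin with the general constructions from which our algebras are assembled.

\subsection{Filtrations of complexes}
For $Y \in \Db(\Gamma)$, we put $|Y|=\sum_i\dim H^i(Y)$.

\begin{defn}
We say that $Y$ is \emph{built from} objects $U_1,\ldots,U_r$ if there is a chain of $r$ morphisms $0\rightarrow\cdots\rightarrow Y$ whose cones are, in some order, shifts of $U_1,\ldots,U_r$.
\end{defn}

In this case, $|Y|\leq\sum_i|U_i|$. Exact functors preserve such chains, and the octahedral axiom allows one to replace any $U_i$ by objects from which it is built. Every $Y$ is built from $|Y|$ simple modules. Hence for any exact functor $G$,
\begin{equation} \label{eq:Linear}
|GY|\leq |Y|\cdot\max\{|GS| : S\text{ simple}\}.
\end{equation}
If $\Gamma$ has finite global dimension, we define
\begin{equation*}
s_n(\Gamma)=\max\{|\nu^nS| : S\text{ simple}\}.
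\end{equation*}
Since each simple module has a finite projective resolution, $s_n(\Gamma)$ and $|\nu^n\Gamma|$ agree up to bounded factors.

\subsection{Trivial extensions}
Formulae of the following kind are classical (see \cite{PR}). We include the short proof.

\begin{lem} \label{lem:Trivial}
Let $W$ be a $\Gamma$-bimodule, let $A=\Gamma\ltimes W$ and let $G=-\Lt_\Gamma W$. For a $\Gamma$-module $N$, regarded as an $A$-module annihilated by $W$, we have
\begin{equation*}
P^A_N(t)=\sum_{j\geq0}t^jP^\Gamma_{G^jN}(t).
\end{equation*}
\end{lem}
\begin{proof}
Grade $A$ by placing $\Gamma$ in degree $0$ and $W$ in degree $1$. Let $U$ be a complex of projective $\Gamma$-modules in non-negative homological degrees. There is an exact sequence of complexes of graded $A$-modules
\begin{equation*}
0\rightarrow U\otimes_\Gamma W\rightarrow U\otimes_\Gamma A\rightarrow U\rightarrow 0,
\end{equation*}
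whose outer terms are annihilated by $W$. Apply $\Tor^A_*(-,\overline{\Gamma})$. The middle term gives $\Tor^\Gamma_*(U,\overline{\Gamma})$ in internal degree $0$, whereas the left term contributes only in positive internal degrees. So the map between them is zero, and $P^A_U=P^\Gamma_U+tP^A_{GU}$. The result follows by iteration.
\end{proof}

\subsection{Triangular matrix algebras} \label{sec:Triangular}
Let $\Gamma_1$ and $\Gamma_2$ be algebras of finite global dimension and let $W$ be a $\Gamma_1$-$\Gamma_2$-bimodule. The algebra
\begin{equation*}
\Gamma=\begin{pmatrix}\Gamma_1&W\\0&\Gamma_2\end{pmatrix}
\end{equation*}
has finite global dimension. Let $e_1,e_2$ be its diagonal idempotents and put $F=-\Lt_{\Gamma_1}W$. For $a\in\{1,2\}$, we call $Y_a=Ye_a$ the \emph{$a$-th component} of $Y\in\Db(\Gamma)$, and we use the same notation for morphisms. The functor $Y\mapsto Y_a$ has fully faithful left and right adjoints
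\begin{equation*}
L_a=-\Lt_{\Gamma_a}e_a\Gamma \qquad\text{and}\qquad R_a=\RHom_{\Gamma_a}(\Gamma e_a,-).
\end{equation*}
We will use the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item The pairs of components of $L_1U$, $R_1U$, $L_2V$ and $R_2V$ are respectively $(U,FU)$, $(U,0)$, $(0,V)$ and $(F^\rho V,V)$.
\item Every $Y$ lies in a triangle $L_2Y_2\rightarrow Y\rightarrow R_1Y_1\rightarrow$. The simple $\Gamma$-modules are the images of simple modules under $R_1$ and $L_2$.
\item $\nu L_a\cong R_a\nu$.
\item Let $\varphi_Y\colon FY_1\rightarrow Y_2$ be the second component of the counit $L_1Y_1\rightarrow Y$. Then $\varphi_Y$ is natural in $Y$, and $\varphi_{R_2V}$ is the counit $FF^\rho V\rightarrow V$.
\end{enumerate}
Properties (T1) and (T2) are read off from the matrix form of $\Gamma$. For (T3), note that $\nu L_aU$ and $R_a\nu U$ both represent the functor $Y\mapsto D\Hom(U,Y_a)$. Property (T4) holds because the adjunction between $F=(L_1-)_2$ and $F^\rho=(R_2-)_1$ is the composite of two of the adjunctions above.

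\subsection{Twisted Kronecker extensions}
Let $B$ be an algebra of finite global dimension and let $\alpha$ be an automorphism of $B$. We also write $\alpha$ for the functor $-\otimes_BB_\alpha$ that twists a module by $\alpha$.

\begin{defn}
We denote by $B\langle\alpha\rangle$ the triangular matrix algebra with $\Gamma_1=\Gamma_2=B$ and $W=B\oplus B_\alpha$. Its modules are the tuples $(Y_1,Y_2,u,v)$, where $u\colon Y_1\rightarrow Y_2$ and $v\colon\alpha Y_1\rightarrow Y_2$ are maps of $B$-modules. We define an exact functor $I_\alpha$ by $I_\alpha N=(N,N,\id,0)$.
\end{defn}

\begin{lem} \label{lem:Kronecker}
The functor $I_\alpha\colon\Db(B)\rightarrow\Db(B\langle\alpha\rangle)$ is faithful. Moreover,
\begin{enumerate}[label=(\alph*)]
\item $I_\alpha^\rho I_\alpha\cong\id\oplus\,\alpha^{-1}[-1]$;
\item $\nu I_\alpha\cong I_\alpha\alpha\nu[1]$;
\item $s_n(B\langle\alpha\rangle)\leq(4n+3)s_n(B)$.
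\end{enumerate}
\end{lem}
\begin{proof}
Write $I=I_\alpha$. It is faithful because $(IN)_1=N$.

(a) On modules, the left adjoint of $I$ sends $(Y_1,Y_2,u,v)$ to $\Coker v$, and the right adjoint sends it to $\alpha^{-1}\Ker v$. The map $v$ is injective for projective modules and surjective for injective modules. Thus on derived categories, $I^\lambda Y$ is the mapping cone of $v$ and $I^\rho\cong\alpha^{-1}I^\lambda[-1]$. For $Y=IN$ we have $v=0$, which gives (a).

(b) There are natural isomorphisms
\begin{align*}
\Hom(Y,\nu IN)&\cong D\Hom(N,I^\rho Y)\cong\Hom(I^\rho Y,\nu N)\\
&\cong\Hom(I^\lambda Y,\alpha\nu N[1])\cong\Hom(Y,I\alpha\nu N[1]).
\end{align*}

(c) We have exact sequences of exact functors on modules
\begin{equation*}
0\rightarrow L_2\alpha\rightarrow L_1\rightarrow I\rightarrow0 \qquad\text{and}\qquad 0\rightarrow L_2\rightarrow I\rightarrow R_1\rightarrow0.
\end{equation*}
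By the first sequence, (T3) and (b), the object $\nu L_2N$ is built from $R_1\alpha^{-1}\nu N$ and $I\nu N$. By the second, it is therefore built from $L_2\alpha^{-1}\nu N$, $I\alpha^{-1}\nu N$ and $I\nu N$. Inductively, $\nu^nL_2N$ is built from $L_2\alpha^{-n}\nu^nN$ and $2n$ objects of the form $I\alpha^j\nu^nN$. Twisting preserves dimension and $I$ doubles it, so $|\nu^nL_2N|\leq(4n+1)|\nu^nN|$. The second sequence now gives $|\nu^nR_1N|\leq(4n+3)|\nu^nN|$, and (c) follows from (T2).
\end{proof}

\section{Branching Walks on a Hirzebruch Surface} \label{sec:Walks}

In this section, we define our walks, which resemble Green hyperwalks. Fix an integer $d\geq1$ and put $\theta=1/(d+1)$. Let $X$ be the Hirzebruch surface of degree $d$. This is the quotient of $(K^2\setminus0)\times(K^2\setminus0)$ by the relations
\begin{equation*}
(x_0,x_1;y_0,y_1)\sim(\lambda x_0,\lambda x_1;\mu y_0,\lambda^d\mu y_1),\qquad\lambda,\mu\in K^\times.
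\end{equation*}
Let $i\colon Z\rightarrow X$ be the inclusion of the curve $y_1=0$. It is a section of the ruling $X\rightarrow\mathbb{P}^1$, with self-intersection number $d$. Define automorphisms of $X$ by
\begin{align*}
f(x_0,x_1;y_0,y_1)&=(x_0,x_1;y_0,y_1+x_0^dy_0),\\
g(x_0,x_1;y_0,y_1)&=(x_0,x_1+x_0;y_0,y_1-x_1^dy_0),
\end{align*}
and $h=fg^{-1}$. They are induced by commuting automorphisms of the bigraded ring $K[x_0,x_1,y_0,y_1]$. In particular, they fix the isomorphism class of every line bundle. They also preserve the affine chart consisting of the points $(x,y)=(1,x;1,y)$, on which
\begin{equation} \label{eq:Chart}
\begin{gathered}
f(x,y)=(x,y+1),\qquad g(x,y)=(x+1,y-x^d),\\
h(x,y)=(x-1,y+1+(x-1)^d).
\end{gathered}
\end{equation}
The points of $Z$ are $z_x=(x,0)$ for $x\in K$, and $z_\infty=(0,1;1,0)$. We have
\begin{equation} \label{eq:Infinity}
fz_\infty=z_\infty,\qquad gz_\infty=(0,1;1,-1)\notin Z,\qquad hz_\infty=(0,1;1,1)\notin Z.
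\end{equation}

\begin{defn} \label{def:Walk}
A \emph{step} is either a symbol $p^\circ$ with $p\in X$, or a symbol $p^\bullet$ with $p\in Z$. We say that the step is \emph{located} at $p$. The \emph{moves} from a step located at $p$ are the following.
\begin{enumerate}[label=(W\arabic*)]
\item One may \emph{advance} to $(fp)^\circ$.
\item If $gp\in Z$, one may \emph{jump right} to $(gp)^\bullet$.
\item If $hp\in Z$, one may \emph{jump left} to $(hp)^\bullet$.
\item If the step is $p^\bullet$, one may \emph{wait} at $p^\bullet$.
\end{enumerate}
A \emph{walk} of length $n$ is a sequence of $n$ consecutive moves. A walk with $k$ jumps has \emph{weight} $2^k$.
\end{defn}

\begin{exam}
Let $d=1$. The sequence
\begin{equation*}
(0,0)^\bullet,\ (1,0)^\bullet,\ (1,1)^\circ,\ (2,0)^\bullet,\ (2,1)^\circ,\ (2,2)^\circ,\ (3,0)^\bullet
\end{equation*}
is a walk of length $6$ and weight $8$. Continuing in this way, one reaches $z_k^\bullet$ after $k(k+1)/2$ moves with weight $2^k$. At $(2,2)^\circ$, one could instead have advanced to $(2,3)^\circ$. That branch never jumps again.
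\end{exam}

The next two lemmas give the upper and lower bounds in our main theorem.

\begin{lem} \label{lem:Count}
For all $z\in Z$ and $n\geq2$, the sum of the weights of the walks of length $n$ from $z^\bullet$ is at most $\exp(Cn^\theta\log n)$, where $C$ depends only on $d$.
\end{lem}
\begin{proof}
By (\ref{eq:Infinity}), a walk from $z_\infty^\bullet$ has no jumps, so there are $n+1$ such walks. We may therefore assume that $z\neq z_\infty$.

At the start and after each jump, the walk is at some step $z_x^\bullet$. It then waits a number of times, advances $e\geq0$ times, and either ends or jumps. By (\ref{eq:Chart}), a jump right requires $e=x^d$, and a jump left requires $e+1=-(x-1)^d$. Thus a passage from $z_x$ to $z_{x+1}$ is possible only if $x^d$ is a non-negative integer, and a passage from $z_{x+1}$ to $z_x$ is possible only if $x^d$ is a negative integer. Either passage takes at least $|x^d|$ moves. In particular, a walk cannot reverse a passage, so all of its jumps have the same direction.

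Suppose there are $k\geq1$ jumps. Then there is an $x$, algebraic over $\mathbb{Q}$, such that $x^d,\ldots,(x+k-1)^d$ are integers whose absolute values have sum at most $n$. Embed $\mathbb{Q}(x)$ in $\mathbb{C}$. By considering real parts, we see that at least $\lfloor k/2\rfloor$ of the numbers $x,\ldots,x+k-1$ have absolute value at least $k/4$. Hence $n\geq\lfloor k/2\rfloor(k/4)^d$, and so $k\leq Cn^\theta$.

A walk of length $n$ with $k$ jumps is determined by the direction of its jumps and by its $k+1$ waiting times. The sum of the weights is therefore at most $\sum_{k\leq Cn^\theta}2^{k+1}(n+1)^{k+1}$, as required.
\end{proof}

Let $T$ be the polynomial such that $T(0)=0$ and $T(x+1)-T(x)=x^d+1$. For integers $k\geq1$, we have
\begin{equation} \label{eq:T}
T(k)=\sum_{x=0}^{k-1}(x^d+1)\leq k^{d+1}.
\end{equation}

\begin{lem} \label{lem:Unique}
Let $m\geq0$ and $k\geq1$ be integers, and let $\sigma$ be a step located at $(0,-m)$. Then there is precisely one walk of length $m+T(k)$ from $\sigma$ to a step located at $z_k$. It has weight $2^k$ and ends at $z_k^\bullet$.
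\end{lem}
\begin{proof}
Consider the function $y+T(x)$ of the location $(x,y)$. By (\ref{eq:Chart}), it increases by $1$ when we advance or jump right, and it is unchanged when we wait or jump left. Along a walk as in the statement, it must increase by $m+T(k)$. So every move is an advance or a jump right.

It follows that the walk jumps exactly $k$ times. For $0\leq x<k$, its jump from first coordinate $x$ can only be made at $(x,x^d)$. The walk is thus forced up to its $k$-th jump, which lands at $z_k^\bullet$. At that moment, it has made $m+T(k)$ moves. Conversely, these moves do form a walk.
\end{proof}

\section{Orbits of the Nakayama Functor from Branching Walks} \label{sec:Orbits}

We now construct an algebra $\Lambda$ whose derived Nakayama functor carries out the moves of Definition~\ref{def:Walk}.

\subsection{The algebra}
Let $\ell$ be a fibre of the ruling of $X$, and put
\begin{equation*}
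\EE=\OO\oplus\OO(\ell)\oplus\OO(Z)\oplus\OO(Z+\ell)\qquad\text{and}\qquad\EE_Z=\OO_Z(d)\oplus\OO_Z(d+1).
\end{equation*}
The bundle $\EE$ generates $\Db(X)$ by the projective bundle theorem of \cite{Orlov}. The derived direct images of $\OO(Z)$ and $\OO(-Z)$ on $\mathbb{P}^1$ are $\OO\oplus\OO(d)$ and $0$ respectively, so $\EE$ has no higher self-extensions. Thus $\EE$ is a tilting bundle, as is $\EE_Z$ on $Z\cong\mathbb{P}^1$. Put $B=\End(\EE)$ and $H=\End(\EE_Z)$. Both algebras have finite global dimension, and $H$ is the Kronecker algebra. By \cite{Bondal}, the functors $\RHom(\EE,-)$ and $\RHom(\EE_Z,-)$ are equivalences
\begin{equation*}
\Db(X)\simeq\Db(B)\qquad\text{and}\qquad\Db(Z)\simeq\Db(H).
\end{equation*}
We treat these as identifications. In particular, $|\FF|$ is defined for a sheaf $\FF$, and $\nu$ is given by $-\otimes\omega_X[2]$ on $X$ and by $-\otimes\OO_Z(-2)[1]$ on $Z$. The two simple $H$-modules are shifts of line bundles.

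Each of the ring automorphisms defining $g$ and $h$ identifies the pullback of $\EE$ with $\EE$. Hence there are automorphisms $\alpha$ and $\alpha'$ of $B$ whose twisting functors are $g_*$ and $h_*$ respectively, and these commute because the ring automorphisms do. So $\alpha'$ acts entrywise as an automorphism of $B\langle\alpha\rangle$, and twisting by it commutes with $I_\alpha$. Put
\begin{equation*}
B'=B\langle\alpha\rangle\langle\alpha'\rangle\qquad\text{and}\qquad I=I_{\alpha'}I_\alpha\colon\Db(X)\rightarrow\Db(B').
\end{equation*}
Applying Lemma~\ref{lem:Kronecker} twice, we see that $I$ is faithful and that
\begin{align}
I^\rho I&\cong\id\oplus\,g_*^{-1}[-1]\oplus h_*^{-1}[-1]\oplus f_*^{-1}[-2], \label{eq:Monad}\\
\nu I&\cong If_*\nu[2]. \label{eq:SerreI}
\end{align}
Since $X$ is a projective surface, $|\nu^nB|=\sum_j\dim\Ext^j(\EE,\EE\otimes\omega_X^n)$ is $O(n^2)$. So Lemma~\ref{lem:Kronecker}(c) gives
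\begin{equation} \label{eq:Poly}
s_n(B')\leq C(n+1)^4.
\end{equation}

The summands of $\EE|_Z$ have degree at most $d+1$, so $\RHom(\EE,i_*\EE_Z)$ is concentrated in degree zero. It is thus an $H$-$B$-bimodule $W$, and $-\Lt_HW$ is the functor $i_*$.

\begin{defn}
We define $\Lambda$ to be the triangular matrix algebra
\begin{equation*}
\Lambda=\begin{pmatrix}H&IW\\0&B'\end{pmatrix}.
\end{equation*}
\end{defn}

This algebra has $18$ simple modules and finite global dimension. From now on, the notation of Section~\ref{sec:Triangular} refers to $\Lambda$. So we have $F=Ii_*$ and $F^\rho=i^!I^\rho$.

\subsection{Objects associated to sheaves}
We will need the following standard consequences of duality for the divisor $Z$ (see \cite[Chapter III]{Hartshorne}). Here $\FF$ is a coherent sheaf on $X$, $\GG$ is a coherent sheaf on $Z$, and $K_p$ is the skyscraper sheaf at a point $p$.
\begin{enumerate}[label=(D\arabic*)]
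\item $i^!\FF[1]\cong i^*(\FF(Z))$, and the cohomology sheaves of $i^!\FF$ lie in degrees $0$ and $1$. We also have $\nu i^*\cong i^!\nu$.
\item There is a triangle $i_*i^!\FF\xrightarrow{\epsilon}\FF\rightarrow\FF(Z)\xrightarrow{\pi}i_*i^*(\FF(Z))$, in which $\epsilon$ is the counit and $\pi$ is the unit of adjunction.
\item The cone of the unit $\GG\rightarrow i^!i_*\GG$ is $\GG(d)[-1]$.
\item $i^!K_p\cong K_p\oplus K_p[-1]$ if $p\in Z$, and $i^!K_p=0$ otherwise.
\end{enumerate}

Complete the unit of adjunction for $I$ to a triangle
\begin{equation*}
\FF\xrightarrow{\eta}I^\rho I\FF\xrightarrow{\kappa}Q(\FF)\rightarrow\FF[1].
\end{equation*}
Since $I$ is faithful, $\eta$ is a monomorphism, and monomorphisms in a triangulated category split. By (\ref{eq:Monad}) and the Krull-Schmidt property,
\begin{equation} \label{eq:Q}
Q(\FF)\cong g_*^{-1}\FF[-1]\oplus h_*^{-1}\FF[-1]\oplus f_*^{-1}\FF[-2].
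\end{equation}

\begin{defn} \label{def:Tilde}
We define $\widetilde{\FF}\in\Db(\Lambda)$ by the triangle
\begin{equation*}
\widetilde{\FF}\rightarrow R_2I\FF\rightarrow R_1i^!Q(\FF)\rightarrow\widetilde{\FF}[1],
\end{equation*}
where the second morphism is the unique one whose first component is $i^!\kappa$.
\end{defn}

The components of $\widetilde{\FF}$ are $(i^!\FF,I\FF)$, and those of the morphism $\widetilde{\FF}\rightarrow R_2I\FF$ are $(i^!\eta,\id)$. By (T4) and the triangle identity for $I$, we obtain the first of the following formulae. The second follows from (\ref{eq:Linear}).
\begin{equation} \label{eq:Structure}
\varphi_{\widetilde{\FF}}=I\epsilon\colon Ii_*i^!\FF\rightarrow I\FF,\qquad |\widetilde{\FF}|\leq C|\FF|.
\end{equation}

The next result is the heart of the paper. Of the four summands in (\ref{eq:Monad}), only the middle two cause a branching.

\begin{prop} \label{prop:Rule}
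Let $\FF$ and $\GG$ be coherent sheaves on $X$ and $Z$ respectively, and put $\FF'=\FF\otimes\omega_X(Z)$.
\begin{enumerate}[label=(\alph*)]
\item $\nu\widetilde{\FF}$ is built from $\widetilde{f_*\FF'}$, $R_1i^!g_*\FF'$ and $R_1i^!h_*\FF'$.
\item $\nu R_1(\GG(d))$ is built from $\nu\,\widetilde{i_*\GG}$ and $R_1(\GG(-2))$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Put $U=i^*(\FF(Z))$ and $\HH=f_*\FF'$. By (\ref{eq:Structure}), the counit $L_1i^!\FF\rightarrow\widetilde{\FF}$ has components $(\id,I\epsilon)$. So by (T2) and (D2), it extends to a triangle
\begin{equation*}
L_1i^!\FF\rightarrow\widetilde{\FF}\rightarrow L_2I(\FF(Z))\xrightarrow{\delta}L_1U
\end{equation*}
with $\delta_2=I\pi$. Apply $\nu[-4]$. By (T3), (\ref{eq:SerreI}) and (D1), we obtain a triangle
\begin{equation*}
\nu\widetilde{\FF}[-4]\rightarrow R_2I\HH\xrightarrow{\xi}R_1i^!\FF'[-2]\rightarrow,
\end{equation*}
in which $\xi$ is isomorphic to $\nu\delta[-4]$.

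We claim that $\xi_1$ is a split epimorphism. It is enough to show that the map $\Hom(V,(\nu\delta)_1)$, which we may identify with $\Hom(L_1V,\nu\delta)$, is surjective for every $V\in\Db(Z)$. By Serre duality, this amounts to the injectivity of
\begin{equation*}
\Hom(\delta,L_1V)\colon\Hom(L_1U,L_1V)\rightarrow\Hom(L_2I(\FF(Z)),L_1V).
\end{equation*}
Every element of the source is of the form $L_1u$ with $u\colon U\rightarrow V$, and the second component of $L_1u\circ\delta$ is $I(i_*u\circ\pi)$. The assignment $u\mapsto i_*u\circ\pi$ is the adjunction bijection, and $I$ is faithful. This proves the claim.

Now consider the composite
\begin{equation*}
i^!\HH\xrightarrow{i^!\eta}i^!I^\rho I\HH\xrightarrow{\xi_1}i^!\FF'[-2].
\end{equation*}
Its source has cohomology sheaves in degrees $0$ and $1$, and its target in degrees $2$ and $3$. So it is zero. Hence $\xi_1=\psi\circ i^!\kappa$ for some $\psi\colon i^!Q(\HH)\rightarrow i^!\FF'[-2]$, which is again a split epimorphism. Since $f=gh$, formula (\ref{eq:Q}) reads
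\begin{equation*}
Q(\HH)\cong h_*\FF'[-1]\oplus g_*\FF'[-1]\oplus\FF'[-2].
\end{equation*}
By the Krull-Schmidt property, the kernel of $\psi$ is isomorphic to $i^!(g_*\FF'\oplus h_*\FF')[-1]$.

A morphism into an object in the image of $R_1$ is determined by its first component. Thus $\xi$ is the composite
\begin{equation*}
R_2I\HH\rightarrow R_1i^!Q(\HH)\xrightarrow{R_1\psi}R_1i^!\FF'[-2],
\end{equation*}
where the first morphism is the one in Definition~\ref{def:Tilde}. The octahedral axiom gives a triangle
\begin{equation*}
\widetilde{\HH}\rightarrow\nu\widetilde{\FF}[-4]\rightarrow R_1i^!(g_*\FF'\oplus h_*\FF')[-1]\rightarrow,
\end{equation*}
as required.

(b) The unit $u\colon\GG\rightarrow i^!i_*\GG$ corresponds by adjunction to a morphism $L_1\GG\rightarrow\widetilde{i_*\GG}$. Its first component is $u$. By (\ref{eq:Structure}), its second component is $I(\epsilon\circ i_*u)=\id$. So by (T2) and (D3), its cone is $R_1(\GG(d))[-1]$. We now apply $\nu$ and note that $\nu L_1\GG\cong R_1(\GG(-2))[1]$ by (T3).
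\end{proof}

\subsection{Objects associated to steps}
We attach an object of $\Db(\Lambda)$ to each step by
\begin{equation*}
M(p^\circ)=\widetilde{K_p}\qquad\text{and}\qquad M(p^\bullet)=R_1K_p.
\end{equation*}
The object $M(p^\bullet)$ is an indecomposable module of dimension $2$. By (\ref{eq:Structure}), the numbers $|M(\sigma)|$ are bounded independently of the step $\sigma$.

\begin{thm} \label{thm:Walks}
Let $\sigma$ be a step and let $n\geq0$. Then $\nu^nM(\sigma)$ is built from a family of objects indexed by the walks of length $n$ from $\sigma$. The object indexed by a walk of weight $w$ that ends at $\sigma'$ is a direct sum of $w$ shifts of $M(\sigma')$.
\end{thm}
\begin{proof}
We first treat $n=1$. Apply Proposition~\ref{prop:Rule}(a) to $\FF=K_p$, for which $\FF'\cong K_p$. By (D4), the object $\nu M(p^\circ)$ is built from $M((fp)^\circ)$ together with one object $M(\sigma')\oplus M(\sigma')[-1]$ for each jump from $p^\circ$ to a step $\sigma'$. If $p\in Z$, then Proposition~\ref{prop:Rule}(b) with $\GG=K_p$ shows that $\nu M(p^\bullet)$ is built from $\nu M(p^\circ)$ and $M(p^\bullet)$. The latter object accounts for the move (W4).

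The general case follows by induction on $n$, since $\nu$ and $Y\mapsto Y\oplus Y[-1]$ are exact functors.
\end{proof}

\section{Intermediate Growth Arising from Branching Walks} \label{sec:Growth}

We can now combine Theorem~\ref{thm:Walks} with the counting results of Section~\ref{sec:Walks}. For the lower bound, we must rule out cancellation between the objects indexed by different walks.

\begin{lem} \label{lem:Lower}
Let $m\geq0$ and $k\geq1$ be integers, and let $\sigma$ be a step located at $(0,-m)$. Then $|\nu^{m+T(k)}M(\sigma)|\geq2^{k+1}$.
\end{lem}
\begin{proof}
Consider the cohomological functor
\begin{equation*}
\Psi(Y)=\bigoplus_j\Hom(Y,M(z_k^\bullet)[j])\cong\bigoplus_j\Ext^j_Z(Y_1,K_{z_k}).
\end{equation*}
The complex $Y_1$ is built from $|Y_1|$ simple $H$-modules. Each of these is a shifted line bundle and contributes one dimension. So $\dim\Psi(Y)\leq|Y|$.

The first component of $M(\sigma')$ is supported at most at the location of $\sigma'$. Hence $\Psi(M(\sigma'))=0$ unless $\sigma'$ is located at $z_k$. By Lemma~\ref{lem:Unique}, the functor $\Psi$ therefore vanishes on all but one of the objects that Theorem~\ref{thm:Walks} provides for $n=m+T(k)$. The exception is a direct sum of $2^k$ shifts of $M(z_k^\bullet)$, and $\dim\Psi(M(z_k^\bullet))=2$. The long exact sequences of the filtration then give $\dim\Psi(\nu^nM(\sigma))=2^{k+1}$.
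\end{proof}

\begin{thm} \label{thm:Serre}
For all $n\geq2$, we have
\begin{equation*}
c\cdot2^{n^\theta}\leq s_n(\Lambda)\leq\exp(Cn^\theta\log n).
\end{equation*}
In particular, $|\nu^n\Lambda|=\exp(n^{\theta+o(1)})$.
\end{thm}
\begin{proof}
Let $k\geq1$ be maximal such that $T(k)\leq n$. By (\ref{eq:T}), we have $k+1>n^\theta$. Apply Lemma~\ref{lem:Lower} with $m=n-T(k)$ and $\sigma=(0,-m)^\circ$. Since $|M(\sigma)|$ is bounded, the lower bound follows from (\ref{eq:Linear}).

For the upper bound, let $a_n$ be the supremum of $|\nu^jM(z^\bullet)|$ over all $z\in Z$ and $0\leq j\leq n$. By Theorem~\ref{thm:Walks} and Lemma~\ref{lem:Count}, we have $a_n\leq\exp(Cn^\theta\log n)$. It is thus enough to bound $s_n(\Lambda)$ by a polynomial multiple of $a_n$. We do this in three stages.

Stage 1: Sheaves on curves. Put $\FF_{j,e}=f_*^ji_*\OO_Z(e)$. The functor $f_*$ is a twist by an automorphism of $B$, so $|\FF_{j,e}|\leq C(|e|+1)$. Since $\omega_X(Z)|_Z\cong\OO_Z(-2)$ and $f$ fixes the class of $\omega_X(Z)$, we have
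\begin{equation*}
\FF_{j,e}'\cong\FF_{j,e-2}\qquad\text{and}\qquad f_*\FF_{j,e}'\cong\FF_{j+1,e-2}.
\end{equation*}
The sheaves $g_*\FF'_{j,e}$ and $h_*\FF'_{j,e}$ are line bundles on the irreducible curves $gf^jZ$ and $hf^jZ$. These curves are linearly equivalent to $Z$, and they are distinct from $Z$ by (\ref{eq:Infinity}). So $i^!$ sends each of the two sheaves to a shift of a sheaf of length $d$. By Proposition~\ref{prop:Rule}(a), the object $\nu\widetilde{\FF}_{j,e}$ is built from $\widetilde{\FF}_{j+1,e-2}$ and $2d$ objects of the form $M(z^\bullet)$. Iterating this and using (\ref{eq:Structure}), we obtain
\begin{equation*}
|\nu^n\widetilde{\FF}_{0,e}|\leq C(|e|+n+1)+2dna_n.
\end{equation*}

Stage 2: The image of $R_1$. By Proposition~\ref{prop:Rule}(b) and induction, $\nu^nR_1\OO_Z(e)$ is built from $R_1\OO_Z(e-n(d+2))$ and the objects
\begin{equation*}
\nu^{n-j}\widetilde{\FF}_{0,\,e-d-j(d+2)},\qquad0\leq j<n.
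\end{equation*}
For fixed $e$, Stage 1 shows that $|\nu^nR_1\OO_Z(e)|$ is $O((n+1)^2a_n)$. The two simple $H$-modules are shifts of line bundles, so (\ref{eq:Linear}) gives
\begin{equation*}
|\nu^nR_1U|\leq C(n+1)^2a_n|U|\qquad\text{for all }U\in\Db(H).
\end{equation*}

Stage 3: The image of $L_2$. For $V\in\Db(B')$, properties (T1) to (T3) show that $\nu L_2V\cong R_2\nu V$ is built from $L_2\nu V$ and $R_1F^\rho\nu V$. So $\nu^nL_2V$ is built from $L_2\nu^nV$ and the objects
\begin{equation*}
\nu^{n-j}R_1F^\rho\nu^jV,\qquad1\leq j\leq n.
\end{equation*}
If $V$ is simple, then $|\nu^jV|$ and $|F^\rho\nu^jV|$ are at most $C(j+1)^4$ by (\ref{eq:Poly}) and (\ref{eq:Linear}). Stage 2 then gives $|\nu^nL_2V|\leq C(n+1)^7a_n$.

By (T2), Stages 2 and 3 cover all simple $\Lambda$-modules. So $s_n(\Lambda)\leq C(n+1)^7a_n$, as required.
\end{proof}

\begin{rem}
In the language of categorical dynamics, the Serre functor of $\Db(\Lambda)$ has entropy zero in the sense of \cite{DHKK} and infinite polynomial entropy in the sense of \cite{FFO}, both taken at $t=0$.
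\end{rem}

We now define
\begin{equation*}
A=(\Lambda\ltimes D\Lambda)\otimes_KK[\varepsilon]/(\varepsilon^2).
\end{equation*}
This is a tensor product of symmetric algebras, and so it is symmetric. The only purpose of the second factor is to replace Betti numbers by their partial sums.

\begin{thm} \label{thm:Main}
Let $M=M(z_0^\bullet)$, regarded as an $A$-module.
\begin{enumerate}[label=(\alph*)]
\item Every $A$-module $N$ satisfies $\beta_n(N)\leq\dim N\cdot\exp(Cn^\theta\log n)$ for all $n\geq2$.
\item $\beta_n(M)\geq\exp(cn^\theta)$ for all large $n$.
\item Both $\dim\Ext_A^n(\overline{A},\overline{A})$ and $\dim\tau^nM$ are equal to $\exp(n^{\theta+o(1)})$.
\end{enumerate}
\end{thm}
\begin{proof}
The algebra $A$ is the trivial extension of $\Lambda\ltimes D\Lambda$ by its regular bimodule. Two applications of Lemma~\ref{lem:Trivial} show that for any $\Lambda$-module $N$,
\begin{equation} \label{eq:Poincare}
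P^A_N(t)=\frac{1}{1-t}\sum_{j\geq0}t^jP^\Lambda_{\nu^jN}(t).
\end{equation}
Let $\gamma$ be the global dimension of $\Lambda$. The homology of $\nu^jN$ lies in homological degrees $0$ to $\gamma j$, so $P^\Lambda_{\nu^jN}$ is a polynomial of degree at most $\gamma(j+1)$. Moreover,
\begin{equation*}
c|Y|\leq P^\Lambda_Y(1)\leq C|Y|\qquad\text{for all }Y\in\Db(\Lambda).
\end{equation*}
The first inequality holds because $P_Y^\Lambda(1)$ counts the indecomposable summands in a minimal complex of projectives isomorphic to $Y$, and the second is an instance of (\ref{eq:Linear}). Comparing coefficients in (\ref{eq:Poincare}), we find that the Betti numbers of $N$ over $A$ satisfy
\begin{equation} \label{eq:Compare}
c\sum_{(\gamma+1)(j+1)\leq n}|\nu^jN|\ \leq\ \beta_n(N)\ \leq\ C\sum_{j\leq n}|\nu^jN|.
\end{equation}

(a) The simple $A$-modules are the simple $\Lambda$-modules. For these, the bound follows from (\ref{eq:Compare}) and Theorem~\ref{thm:Serre}. It extends to all modules, because $\beta_n$ is subadditive on short exact sequences.

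(b) For large $n$, let $k\geq1$ be maximal such that $(\gamma+1)(T(k)+1)\leq n$. By (\ref{eq:T}), we have $k\geq cn^\theta$. Lemma~\ref{lem:Lower} gives $|\nu^{T(k)}M|\geq2^{k+1}$, and so (b) follows from (\ref{eq:Compare}).

(c) We have $\dim\Ext^n_A(\overline{A},\overline{A})=\beta_n(\overline{A})\geq\frac12\beta_n(M)$. Since $A$ is symmetric, we also have $\tau^nM\cong\Omega^{2n}M$, whose dimension lies between $\beta_{2n}(M)$ and $\dim A\cdot\beta_{2n}(M)$. Both assertions now follow from (a) and (b).
\end{proof}

\section{Additional Growth Rates over Non-symmetric Algebras} \label{sec:Additional}

If we do not ask for symmetry, then a much smaller algebra realises a walk of the same kind. In this section, $K$ may have any characteristic, but it is not algebraic over a finite field. So we may fix $q\in K^\times$ of infinite order. We also fix integers $m,r\geq1$.

Let $H$ be the Kronecker algebra. For $a\in\mathbb{Z}$, let $N_a$ be the module $K\rightrightarrows K$ whose arrows act by $1$ and $q^a$. For $e\in\mathbb{Z}$, let $H^{(e)}$ be the regular bimodule, twisted on the right by the automorphism that multiplies the second arrow by $q^e$. Thus $N_a\otimes_HH^{(e)}\cong N_{a+e}$.

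\begin{defn}
Put $\Gamma=H\otimes_KH$, and let $G$ be the $\Gamma$-bimodule $DN_0\otimes_KH^{(1)}\otimes_KN_0$. Here the two factors of $\Gamma$ act from the left on $DN_0$ and $H^{(1)}$ respectively, and from the right on $H^{(1)}$ and $N_0$ respectively. We define
\begin{equation*}
W_{m,r}=\big(H^{(-1)}\otimes_KH^{(r)}\big)\oplus G^{\oplus m}\qquad\text{and}\qquad A_{m,r}=\Gamma\ltimes W_{m,r}.
\end{equation*}
\end{defn}

The steps of the walk are now pairs of integers $(a,b)$, with associated modules $N_{a,b}=N_a\otimes_KN_b$. Define integers $l_k$ and $n_k$ by
\begin{equation*}
l_0=0,\qquad l_{k+1}=rl_k+1,\qquad n_k=\sum_{j<k}(l_j+1).
\end{equation*}

\begin{thm}
The Poincar\'e series of $N_{0,0}$ over $A_{m,r}$ is
\begin{equation*}
\frac{(1+t)^2}{1-t}\sum_{k\geq0}m^k(1+t)^kt^{n_k}.
\end{equation*}
Up to bounded factors, $\beta_n(N_{0,0})$ is therefore equal to $(2m)^{\sqrt{2n}}$ if $r=1$, and to $n^{\log(2m)/\log r}$ if $r\geq2$.
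\end{thm}
\begin{proof}
We have $\Tor_j^H(N_a,DN_0)\cong D\Ext_H^j(N_a,N_0)$. This is one-dimensional if $a=0$ and $j\in\{0,1\}$, and it is zero otherwise. Hence
\begin{equation*}
N_{a,b}\Lt_\Gamma W_{m,r}\cong
\begin{cases}
N_{a-1,b+r}&\text{if }a\neq0,\\
N_{-1,b+r}\oplus(N_{b+1,0}\oplus N_{b+1,0}[1])^{\oplus m}&\text{if }a=0.
\end{cases}
\end{equation*}
Starting from $(l_k,0)$ and following the first summand, we meet the second case exactly once, namely at $(0,rl_k)$ after $l_k$ moves. The new branches begin at $(l_{k+1},0)$. Every $N_{a,b}$ has Poincar\'e series $(1+t)^2$ over $\Gamma$. So by Lemma~\ref{lem:Trivial}, the Poincar\'e series $P_k$ of $N_{l_k,0}$ over $A_{m,r}$ satisfies
\begin{equation*}
P_k=\frac{(1+t)^2}{1-t}+m(1+t)t^{l_k+1}P_{k+1}.
\end{equation*}
Iterating gives the stated formula.

The coefficient of $t^n$ in the $k$-th summand is zero for $n<n_k$ and is always at most $4(2m)^k$. It equals $4(2m)^k$ for $n\geq n_k+k+2$, and in particular for $n\geq n_{k+2}$, since $l_k\geq k$. Thus
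\begin{equation*}
4(2m)^{k-2}\leq\beta_n(N_{0,0})\leq8(2m)^k\qquad\text{whenever }k\geq2\text{ and }n_k\leq n<n_{k+1}.
\end{equation*}
If $r=1$, then $n_k=k(k+1)/2$ and so $k=\sqrt{2n}+O(1)$. If $r\geq2$, then $n_k$ is equal to $r^k$ up to bounded factors, and so $k=\log n/\log r+O(1)$.
\end{proof}

\begin{rem}
The exponents $\log(2m)/\log r$ are dense in $(0,\infty)$. For example, taking $m=1$ and $r=4$ gives a module whose Betti numbers grow like $\sqrt{n}$.
\end{rem}

\appendix
\section{Glossary of Notation} \label{ap:Glossary}
\begin{longtable}{l | l}
$\beta_n(N)$, $P^\Gamma_N$ & Betti numbers and Poincar\'e series of $N$ \\
$\nu$ & derived Nakayama functor \\
$|Y|$ & total dimension of the cohomology of $Y$ \\
$s_n(\Gamma)$ & largest value of $|\nu^nS|$ for a simple $\Gamma$-module $S$ \\
$Y_1$, $Y_2$ & components of a complex over a triangular matrix algebra \\
$L_a$, $R_a$ & left and right adjoints of $Y\mapsto Y_a$ \\
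$B\langle\alpha\rangle$ & twisted Kronecker extension of $B$ \\
$\theta$ & the exponent $1/(d+1)$ \\
$X$, $Z$ & Hirzebruch surface of degree $d$ and its section $y_1=0$ \\
$f$, $g$, $h$ & automorphisms of $X$ that define the moves, with $f=gh$ \\
$p^\circ$, $p^\bullet$ & steps located at $p$ \\
$T(k)$ & length of the shortest walk from $z_0^\bullet$ to $z_k^\bullet$ \\
$I$ & the faithful functor $\Db(X)\rightarrow\Db(B')$ \\
$\widetilde{\FF}$, $M(\sigma)$ & objects of $\Db(\Lambda)$ attached to a sheaf $\FF$ and to a step $\sigma$
\end{longtable}

\end{document}
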